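\documentclass[oneside,12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,mathrsfs,enumitem,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Ell}{\mathscr{L}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Bs}{Bs}

\title{Bounding injection dimensions by counting sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Görlach proved that if a complex projective variety $X$ is mapped injectively
to $\P^s$ by sections of the $k$-th power of a line bundle, with $k\ge2$, then
$s\ge 2\dim X$. His argument rests on the connectedness theorem for linear
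sections. We give a short, self-contained proof in which that theorem is
replaced by a count of Taylor coefficients. The same count gives his refinement
for Weil divisors.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

By repeated projection, any complex projective variety of dimension $n$ can be
mapped injectively to $\P^{2n+1}$. How much further the target can be shrunk
depends on the line bundle that defines the map. The
\textbf{injection dimension} $\gamma(X,\Ell)$ of \cite{Gor19} measures this: it
is the least $s$ for which some $s+1$ sections of $\Ell$ define an injective
morphism $X\to\P^s$, and it is $\infty$ if there is no such $s$. The subject of
this article is the main result of Görlach's paper
\cite[Theorems~1.2 and~3.6]{Gor19}.

\begin{thm}[Theorem~\ref{thm:Pic}]\label{thm:intro}
For every complex projective variety $X$, every line bundle $\Ell$ on $X$ and
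every $k\ge2$, we have $\gamma(X,\Ell^{\otimes k})\ge 2\dim X$.
\end{thm}

The bound is attained by $X=\P^n$ with $\Ell=\O(1)$, see \cite[\S4.2]{Gor19}.
Dufresne and Jeffries had obtained it for Veronese varieties and for certain
Segre--Veronese varieties by means of local cohomology \cite{DJ15,DJ16}.
Related bounds for separating invariants are due to Reimers \cite{Rei18}.

Görlach forms the section ring $R$ of $\Ell$ and its $k$-th Veronese subring,
and produces a linear section of $\Proj(R\otimes R)$ with $k$ connected
components. He then invokes the connectedness theorem
\cite[Theorem~3.3.3]{Laz04}, which carries the weight of the proof. That
theorem is usually derived from Bertini's irreducibility theorem by Stein
factorization, see \cite{FL81,Laz04}, and \cite{Kol26} for a recent treatment
of Bertini's theorem. It can also be derived from the Hodge index theorem
\cite{MNP17}.

Our proof of Theorem~\ref{thm:intro} uses none of these results, no section
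rings and no higher cohomology. If $s<2\dim X$, an injection gives a generically
finite map $\pi\colon J\to\P^N$, of degree $d$ say, whose sheets fall into $k$
equal groups near some line. We then count the sections of $\pi^*\O(m)$ in two
ways:
\begin{itemize}[label={$\scriptstyle\blacktriangleright$}]
\item By the maximum principle, a section is determined by its Taylor
coefficients of order $\le m$ at $d/k$ points. So the space of sections has
dimension at most about $(d/k)\,m^N/N!$.
\item Since $\pi$ has degree $d$, this space has dimension at least about
$d\,m^N/N!$.
\end{itemize}
Hence $k=1$. The count also replaces the second connectedness result used in
\cite{Gor19}, the one behind the bound for Weil divisors; see
Theorem~\ref{thm:Cl}.

Several ingredients are borrowed. The $k$ translates of the diagonal are
Görlach's, and are modelled on the separating varieties of \cite{DJ15,Rei18}.
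The $\P^1$-bundle in which we place them is a device of Deligne, in the form
given in \cite[\S5]{MNP17}. Lines through a general point appear in classical
proofs of Bertini's theorem. Bounding sections by their Taylor coefficients goes
back to Poincaré and Siegel \cite{Sie55}. The closest precedent we know for our
count is the work of Napier and Ramachandran \cite{NR98} on Nori's weak
Lefschetz theorem, where the number of sheets of a covering is bounded by the
dimension of a space of sections; see also \cite{BC22}. The statement of
Proposition~\ref{prop:count} is a special case of the connectedness theorem. Our
contribution is its direct proof and the resulting short route to
Theorem~\ref{thm:intro}.

\section{Linear sections and Taylor coefficients}

This section lists the standard facts we need and then carries out the count.

\subsection{Conventions and standard facts}

Varieties are reduced, defined over $\C$, and may be reducible. Topological
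terms refer to the Euclidean topology unless we say otherwise. Apart from the
basic properties of dimension and of linear projections, the proof of
Theorem~\ref{thm:intro} uses three textbook facts.
\begin{enumerate}[label=(\Alph*)]
\item\label{A} A surjective morphism $\pi\colon J\to\P^N$ from an irreducible
projective variety of dimension $N$ is a finite étale covering, of some degree
$d\ge1$, over a dense Zariski open set. The sheaf $\pi_*\O_J$ is coherent of
generic rank $d$ \cite[III.10.7, II.5.20]{Har77}.
\item\label{B} A coherent sheaf on $\P^N$ has a globally generated twist
\cite[II.5.17]{Har77}.
\item\label{C} A holomorphic function on a compact analytic set is locally
constant (maximum principle).
\end{enumerate}

\subsection{Linear sections with a cyclic symmetry}

\begin{prop}\label{prop:count}
Let $J$ be an irreducible projective variety and $\psi\colon J\to\P^M$ a
morphism with $\dim\psi(J)=\dim J=N$. Let $\sigma$ be an automorphism of $J$ of
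finite order with $\psi\circ\sigma=\psi$. If the preimage of a linear subspace
$\Lambda\subseteq\P^M$ is a disjoint union of $r\ge2$ closed sets that $\sigma$
permutes cyclically, then $\codim\Lambda\ge N$.
\end{prop}

\begin{proof}
Suppose that $\Lambda$ is cut out by linear forms $g_1,\dots,g_{N-1}$, not
necessarily independent. Small neighbourhoods of the $r$ closed sets, taken in a
$\sigma$-invariant metric, are disjoint open sets $U_1,\dots,U_r$ that $\sigma$
permutes cyclically. Put $K:=J\setminus\bigcup_i U_i$.

\smallskip
\emph{Step 1: Projection.} The $g_i$ have no common zero on the compact set
$\psi(K)$, and this remains true after a small perturbation. Choose general
linear forms $z_0,\dots,z_N$ with $z_i$ close to $g_i$ for $1\le i\le N-1$.
They define a finite surjection $\psi(J)\to\P^N$. Let $\pi\colon J\to\P^N$ be
its composition with $\psi$, and let $d$ be the degree of $\pi$.

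Call a line in $\P^N$ \emph{good} if it avoids the compact set $\pi(K)$. This is
an open condition, and the line $z_1=\dots=z_{N-1}=0$ is good. So the good lines
sweep out a non-empty open set, and by \ref{A} one of them contains a point $o$
near which $\pi$ is an étale covering. The $d$ points of $\pi^{-1}(o)$ lie in
$\bigcup_iU_i$ and are permuted by $\sigma$. Hence
$\Sigma:=\pi^{-1}(o)\cap U_1$ has exactly $d/r$ points.

\smallskip
\emph{Step 2: Upper bound.} We claim that a section $f$ of $\pi^*\O(m)$
vanishing to order $>m$ at every point of $\Sigma$ is zero. The claim gives
\begin{equation}\label{eq:upper}
h^0(J,\pi^*\O(m))\le\frac dr\binom{m+N}{N}.
\end{equation}

Let $\ell$ be a good line through $o$, and let $h$ be a linear form whose only
zero on $\ell$ is $o$. The set $\Gamma:=\pi^{-1}(\ell)\cap U_1$ is open and
closed in $\pi^{-1}(\ell)$, so it is a compact analytic set. The function
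$f/h^m$ is holomorphic on $\Gamma\setminus\Sigma$. Near a point of $\Sigma$, the
set $\Gamma$ is a disc on which $h$ has a simple zero, so $f/h^m$ extends
holomorphically with value $0$. By \ref{C}, $f$ vanishes on $\Gamma$ near
$\Sigma$.

Now pull back affine coordinates centred at $o$ to local coordinates at a point
of $\Sigma$. We have shown that the Taylor series of $f$ vanishes on every good
line through the origin. The directions of these lines form a non-empty open
set, so each homogeneous term of the series is zero. As $J$ is irreducible,
$f=0$.

\smallskip
\emph{Step 3: Lower bound.} By \ref{A} and \ref{B}, some twist $(\pi_*\O_J)(e)$
has $d$ global sections that are independent at the generic point. They give an
injection $\O(-e)^{\oplus d}\hookrightarrow\pi_*\O_J$. For $m\ge e$ we obtain
\begin{equation}\label{eq:lower}
h^0(J,\pi^*\O(m))=h^0\big(\P^N,(\pi_*\O_J)(m)\big)\ge d\binom{m-e+N}{N}.
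\end{equation}
Since $r\ge2$, this contradicts \eqref{eq:upper} for large $m$.
\end{proof}

\section{Obstructions from divisibility}

We now apply Proposition~\ref{prop:count} to injections. The first subsection
proves Theorem~\ref{thm:intro}. The second is not needed for it and treats the
refinement for Weil divisors. Throughout, $\zeta$ is a primitive $k$-th root of
unity.

\subsection{Roots in the Picard group}

\begin{thm}\label{thm:Pic}
Let $\Ell$ be a line bundle on a projective variety $X$ of dimension $n$, and
let $k\ge2$. If $F_0,\dots,F_s\in H^0(X,\Ell^{\otimes k})$ define an injective
morphism $\varphi\colon X\to\P^s$, then $s\ge2n$.
\end{thm}

\begin{proof}
Replace $X$ by an irreducible component of dimension $n$. Let $E$ be the total
space of $\Ell^{-1}$. The sections $F_i$ form a map $F\colon E\to\C^{s+1}$ that
satisfies $F(tu)=t^kF(u)$ and vanishes exactly on the zero section. Since
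$\varphi$ is injective,
\begin{equation}\label{eq:inj}
F(u)=F(v)\ne0\quad\Longrightarrow\quad v=\zeta^ju\ \text{ for some }j\in\Z/k.
\end{equation}
Indeed, $u$ and $v$ lie over the same point of $X$, so $v=tu$, and then $t^k=1$.

Let $J$ be the $\P^1$-bundle over $X\times X$ whose points $[u:v]$ are the pairs
$(u,v)\in E\times E$, not both zero, up to a common scalar. It is irreducible
and projective of dimension $2n+1$. Define $\psi\colon J\to\P^{2s+1}$ and
$\sigma\colon J\to J$ by
\[
\psi[u:v]:=[F(u):F(v)],\qquad \sigma[u:v]:=[u:\zeta v].
\]
Then $\psi\circ\sigma=\psi$. By \eqref{eq:inj}, $\psi$ has finite fibres where
$u$ and $v$ are both non-zero, so $\dim\psi(J)=2n+1$.

The linear subspace $\Lambda:=\{[a:a]\mid a\in\C^{s+1}\setminus\{0\}\}$ has
codimension $s+1$. By \eqref{eq:inj}, its preimage is the union of the $k$
disjoint closed sets
\[
Y_j:=\{[u:\zeta^ju]\mid u\ne0\},\qquad j\in\Z/k,
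\]
and $\sigma(Y_j)=Y_{j+1}$. Proposition~\ref{prop:count} gives $s+1\ge2n+1$.
\end{proof}

\subsection{Roots in the class group}

If the root is only a Weil divisor, the sets $Y_j$ may meet, and we cut them by
hyperplanes before counting. This recovers \cite[Theorem~3.8]{Gor19}.

\begin{thm}\label{thm:Cl}
Let $D$ be a Weil divisor on a normal projective variety $X$ of dimension $n$,
and suppose that $kD$ is Cartier. Let $q>1$ be a power of a prime $p$ with
$q\mid k$, and put $B:=\bigcap_{q\nmid m}\Bs|mD|$. With $\dim\emptyset=-1$, we
have
\[
\gamma(X,\O_X(kD))\ge 2n-1-\dim B.
\]
\end{thm}

\begin{proof}
We may assume that $X$ is irreducible and that sections $F_0,\dots,F_s$ of
$\O_X(kD)$ define an injective morphism $\varphi$. Then $kD$ is ample, so
$R:=\bigoplus_{m\ge0}H^0(X,\O_X(mD))$ is a finitely generated domain with
$\Proj R=X$. Take $E:=\Spec R$, with its $\C^*$-action, and
$J:=\Proj(R\otimes_\C R)$. Again $J$ is irreducible and projective of dimension
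$2n+1$, and its points are the classes $[u:v]$ of non-zero pairs in $E\times E$.
The map $F$ vanishes only at the vertex of $E$ and satisfies \eqref{eq:inj} for
the same reason as before. Defining $\psi$, $\sigma$, $\Lambda$ and $Y_j$ by the
same formulas, we get $\dim\psi(J)=2n+1$ and $\psi^{-1}(\Lambda)=\bigcup_jY_j$.

Suppose that $[u:\zeta^iu]\in Y_j$ with $i\not\equiv j\pmod p$. Then $u$ is
fixed by $\zeta^{i-j}$, whose order is divisible by $q$. Hence every element of
$R_m$ with $q\nmid m$ vanishes at $u$, which means that $u$ lies over $B$.
Consequently the $p$ closed sets $Z_i:=\bigcup_{j\equiv i\ (\mathrm{mod}\ p)}Y_j$
can meet each other only over $\{[a:a]\mid[a]\in\varphi(B)\}$. This subset of
$\Lambda$ is avoided by a general linear subspace $\Lambda'\subseteq\Lambda$ of
codimension $1+\dim B$ in $\Lambda$. So $\psi^{-1}(\Lambda')$ is the disjoint
union of the sets $Z_i\cap\psi^{-1}(\Lambda')$, which $\sigma$ permutes
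cyclically. Proposition~\ref{prop:count} gives $(s+1)+(1+\dim B)\ge2n+1$.
\end{proof}

\end{document}
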